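\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Hall}{\mathit{Hall}}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\qrud}{Q_{\mathrm{Rud}}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
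\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Syzygies and the Hall algebra realization of a shifted quantum affine algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{GS25}, Goyal and Samuelson identified a deformation of a shifted quantum affine algebra of $\mathfrak{sl}_2$ with the spherical part of the localized Hall algebra of the Rudakov quiver. We give a short proof of their theorem. The syzygy operator induces an automorphism of the localized Hall algebra, and this reduces all of the defining relations to three commutators with a simple module.
\end{abstract}

\tableofcontents

\section{Introduction}

Shifted quantum affine algebras originate in the work of Finkelberg and Tsymbaliuk \cite{FT19} on $K$-theoretic Coulomb branches. Goyal and Samuelson \cite{GS25} found a deformation $\uu_v(\widehat{\mathfrak{sl}_2})_{1,1}$ of one of them inside the Hall algebra of a quiver with relations $\qrud$. The purpose of this paper is to give a simpler proof of their theorem. We begin with some context, and then state the theorem and explain the argument.

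\subsection{Hall algebras}

By theorems of Ringel and Green \cite{Rin90,Gre95}, the Hall algebra of an acyclic quiver contains the positive half of a quantum group. For the Kronecker quiver and the projective line one meets quantum affine $\mathfrak{sl}_2$, and many products are known explicitly \cite{Kap97,BK01,Sz06}. Bridgeland \cite{Bri13} obtained whole quantum groups by inverting the acyclic objects in a Hall algebra of $2$-periodic complexes. Gorsky \cite{Gor18} extended this localization to Frobenius categories.

One advantage of having the whole algebra is that it has more symmetries. Reflection functors, and more generally derived equivalences, act on double Hall algebras \cite{SV99,Cra10}, and Burban and Schiffmann \cite{BS12} used this action to study the Kronecker quiver. Reflection functors also act on the localized Hall algebras of Lu and Wang \cite{LW21}. Our proof rests on a symmetry of the same kind.

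\subsection{The Rudakov quiver}

The quiver $\qrud$ has vertices $1,2$, arrows $e,f:1\to2$ and $e',f':2\to1$, and relations
\begin{equation}\label{eq:rud}
ee'=e'e=ff'=f'f=0,\qquad ef'=-fe',\qquad e'f=-f'e.
\end{equation}
It describes the non-semisimple blocks of restricted representations of $\mathfrak{sl}_2$ in odd characteristic \cite{Rud82}. There are two indecomposable projective modules $M$ and $M'$, and both are injective. Let $\hh^{\tw}$ be the twisted Hall algebra of $\qrud$ over $\FF_q$, with fourth roots of $[M]$ and $[M']$ adjoined and inverted. Its spherical subalgebra $\hh^{\sph}$ is generated by these roots and their inverses, together with one element $\Theta_\beta$ for each dimension vector $\beta$. The element $\Theta_\beta$ is a weighted sum of the modules of dimension $\beta$ with the smallest endomorphism ring. Precise definitions are in Section \ref{sec:background}.

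\subsection{Main results}

We prove the following statement, for every prime power $q$.

\begin{Thm}[{\cite[Theorem 1]{GS25}}; see Theorems \ref{thm:map} and \ref{thm:imker}]\label{thm:main}
The specialization of $\uu_v(\widehat{\mathfrak{sl}_2})_{1,1}$ at $v=q^{1/2}$ embeds in $\hh^{\tw}$ as the subalgebra $\hh^{\sph}$.
\end{Thm}

The proof in \cite{GS25}, which is the only earlier one we know of, starts from Sz\'ant\'o's product formulas for the Kronecker quiver \cite{Sz06}. It computes extensions between the two Kronecker subquivers of $\qrud$, and carries the formulas to all loop indices by a series of inductions. It then finds the terms of $\Theta_\beta$ for every $\beta$. We replace these steps as follows.
\begin{enumerate}
\item The syzygy operator gives an automorphism $T$ of the localized Hall algebra which shifts the loop index (Proposition \ref{prop:T}). One factor in each product can therefore be taken to be simple. Three such commutators suffice, and we compute them directly.
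\item The remaining relations, including all higher Heisenberg relations, follow formally (Section \ref{sec:map}).
\item To find the image we do not need a formula for $\Theta_\beta$. A term with no regular summand is automatically a monomial in the generators, and the other terms are identified by one inequality (Section \ref{sec:image}).
\end{enumerate}
Beyond standard homological algebra, we use only Riedtmann's formula and Kronecker's classification of pencils. No result of \cite{GS25} and no product formula of \cite{Sz06} is assumed. The further theorems of \cite{GS25}, such as the finite presentation, are not treated here.

The map itself and the identities in Theorem \ref{thm:hall} are due to Goyal and Samuelson. They also recorded the syzygies in Lemma \ref{lem:syz} and their relation to reflection functors, although they deduced them from Hall products and did not use them to prove Theorem \ref{thm:main}. What we add is the automorphism $T$ and the shorter route it opens. Step 2 adapts the reductions of Drinfeld's relations in \cite{Bec94,Dam12,FT19} and \cite[Section 8]{GS25}. Lemma \ref{lem:deg} is well known \cite{GP97,BG16}. The use of $\Theta_{(2,2)}$ and of irreducible forms in Section \ref{sec:imker} follows \cite[Section 7]{GS25}.

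\subsection{Structure and notation}

Section \ref{sec:background} contains the definitions, and Section \ref{sec:homological} the homological facts we need. In Section \ref{sec:hall} we construct $T$ and compute the three commutators. We build the map in Section \ref{sec:map} and find its image and kernel in Section \ref{sec:imker}.

We fix complex numbers $v$ and $v^{1/2}$ with $v^2=q$, and write $[n]=(v^n-v^{-n})/(v-v^{-1})$ and $[a,b]_t=ab-tba$. A \emph{module} is a finite dimensional representation of $\qrud$ over $\FF_q$. We put
\[
d(X,Y)=\dim\Hom(X,Y),\qquad d(X)=d(X,X),\qquad \alpha(X)=\lvert\Aut(X)\rvert.
\]
The space of forms of degree $n$ in $\FF_q[x,y]$ is $V_n$, and $V_{-1}=0$.

\section{Background}\label{sec:background}

\subsection{The deformed quantum affine algebra}

\begin{dfn}[\cite{GS25}]
The specialization $\uu$ of $\uu_v(\widehat{\mathfrak{sl}_2})_{1,1}$ is the $\CC$-algebra with generators $E_k,F_k$ ($k\in\ZZ$), $H_l$ ($l\in\ZZ\setminus\{0\}$), $S^{\pm1}$, $K^{\pm1}$, $C^{\pm1/2}$, where $C^{1/2}$ is central, and relations
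\begin{gather}
S^2=KC^{1/2},\qquad SE_kS^{-1}=vE_k,\qquad SF_kS^{-1}=v^{-1}F_k,\qquad SH_lS^{-1}=H_l,\label{U1}\\
[E_{k+1},E_l]_q+[E_{l+1},E_k]_q=0,\qquad [F_{k+1},F_l]_{q^{-1}}+[F_{l+1},F_k]_{q^{-1}}=0,\label{U2}\\
[E_k,F_l]=\frac{C^{(k-l)/2}\Psi_{k+l}-C^{(l-k)/2}\Phi_{k+l}}{v-v^{-1}},\label{U3}\\
[H_l,E_k]=\frac{[2l]}{l}C^{-|l|/2}E_{k+l},\qquad [H_l,F_k]=-\frac{[2l]}{l}C^{|l|/2}F_{k+l},\label{U4}\\
[H_l,H_k]=\delta_{l,-k}\frac{[2l]}{l}\,\frac{C^l-C^{-l}}{v-v^{-1}}.\label{U5}
\end{gather}
Here $\Psi_n=\Phi_{-n}=0$ for $n<-1$, and
\begin{equation}\label{eq:series}
\begin{aligned}
\sum_{n\ge0}\Psi_{n-1}z^n&=K\exp\Big((v-v^{-1})\sum_{n\ge1}H_nz^n\Big),\\
\sum_{n\ge0}\Phi_{1-n}z^n&=K^{-1}\exp\Big(-(v-v^{-1})\sum_{n\ge1}H_{-n}z^n\Big).
\end{aligned}
\end{equation}
\end{dfn}

\subsection{The Kronecker and Rudakov quivers}

Let $\Lambda$ be the exterior algebra on $\se,\sff$. By \eqref{eq:rud}, a module $X=(X_1,X_2)$ is the same as a $\ZZ/2$-graded $\Lambda$-module, with $\se=e+e'$ and $\sff=f+f'$. Let $\sigma$ be the functor which exchanges the two vertices, and write $X'=\sigma X$. Let $\tau X$ be the graded dual, with $\se,\sff$ acting by their transposes. These two involutions commute, and we put $\omega=\sigma\tau$.

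The indecomposable projectives are $M=\Lambda$, with $1$ placed at vertex $1$, and $M'$. Both are fixed by $\tau$, so both are injective, and
\begin{equation}\label{eq:homM}
d(M,X)=d(X,M)=\dim X_1,\qquad d(M',X)=d(X,M')=\dim X_2.
\end{equation}

A \emph{Kronecker module} is a module with $e'=f'=0$. Its \emph{pencil} is the map
\[
ye-xf:X_1\otimes\oo(-1)\to X_2\otimes\oo
\]
of sheaves on $\PP^1$. We call a Kronecker module \emph{regular} if $\dim X_1=\dim X_2$ and the form $\det(ye-xf)$ is nonzero. For $n\geq0$, let $P_n=(V_{n-1},V_n)$ be the Kronecker module in which $e,f$ multiply by $x,y$, and let $I_n=\omega P_n$. The two simple modules are $P_0=I_0'$ and $I_0=P_0'$.

\begin{thm}[Kronecker; see {\cite[Section 3.2]{Rin84}} and \cite{BS12}]\label{thm:kron}
An indecomposable Kronecker module is either $P_n$, $I_n$ or regular. The modules $P_n$ and $I_n$ have endomorphism ring $\FF_q$, and in an indecomposable regular module $e$ or $f$ is bijective. Taking the cokernel of the pencil is an equivalence from regular modules to torsion sheaves on $\PP^1$, under which dimension $(n,n)$ corresponds to degree $n$.
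\end{thm}

For $0\ne g\in V_n$, let $R_g$ be the regular module corresponding to $\oo/(g)$. Its pencil has determinant proportional to $g$, so the $R_g$ are indexed by $\PP(V_n)$. A torsion sheaf is a sum of sheaves $\oo/\mathfrak m_p^i$. Each summand contributes its degree to the dimension of the endomorphism ring, and two summands have a nonzero map between them exactly when their supports agree. So for a regular module $R$ of dimension $(n,n)$,
\begin{equation}\label{eq:cyclic}
d(R)\ge n,\quad\text{with equality if and only if $R\cong R_g$ for some $g$.}
\end{equation}

\begin{lem}[\cite{Rud82}]\label{lem:class}
An indecomposable module other than $M,M'$ is $X$ or $X'$ for a Kronecker module $X$.
\end{lem}
\begin{proof}
A homogeneous vector not killed by $\se\sff$ generates a copy of $M$ or $M'$, which splits off. If $\se\sff$ acts by zero on $X$, put $U=\se X+\sff X$ and choose a graded complement $N$ of $U$. Then $X$ is the direct sum of the submodules $N_1\oplus U_2$ and $N_2\oplus U_1$.
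\end{proof}

\subsection{Hall algebras}

The algebra $\Hall$ has a $\CC$-basis of isomorphism classes $[X]$ of modules. The coefficient of $[W]$ in $[X][Y]$ counts the submodules of $W$ isomorphic to $Y$ with quotient isomorphic to $X$. Write $W_\xi$ for the middle term of $\xi\in\Ext^1(X,Y)$, and rescale the basis by
\[
u_X=v^{-d(X)}\alpha(X)[X].
\]
Riedtmann's formula (\cite{Rie94}; see \cite[Section 2.3]{Bri13}) says that
\begin{equation}\label{eq:riedtmann}
u_Xu_Y=\sum_{\xi\in\Ext^1(X,Y)}v^{\,d(W_\xi)-d(X)-d(Y)-2d(X,Y)}\,u_{W_\xi}.
\end{equation}
For projective $L$, equations \eqref{eq:homM} and \eqref{eq:riedtmann} give
\begin{equation}\label{eq:proj}
u_Lu_X=u_{L\oplus X}=u_Xu_L.
\end{equation}
In particular $m:=u_M=(q-1)[M]$ and $m':=u_{M'}=(q-1)[M']$ are central.

\begin{dfn}[\cite{GS25}]
Let $\zz=\CC[s^{\pm1},s'^{\pm1}]$, with $m=s^{-4}$ and $m'=s'^{-4}$, and let
\[
\hh=\zz\otimes_{\CC[m,m']}\Hall.
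\]
This algebra is graded by dimension vectors, with $s$ and $s'$ in degree $(-\frac12,-\frac12)$. The algebra $\hh^{\tw}$ is the same space with the product
\[
a*b=v^{a_2b_1-a_1b_2}\,ab\qquad\text{for $a,b$ of degrees $(a_1,a_2)$, $(b_1,b_2)$.}
\]
A \emph{minimizer} is a module $X$ with the least value of $d(X)$ among modules of its dimension vector. Let $\Theta_\beta=\sum\alpha(X)[X]$, summed over the minimizers of dimension $\beta$. The $\Theta_\beta$ generate a subalgebra $\Hall^{\sph}\subset\Hall$, and $\hh^{\sph}=\zz\cdot\Hall^{\sph}$.
\end{dfn}

By \eqref{eq:proj}, $\hh$ is a free $\zz$-module, with basis the $u_X$ for $X$ without projective summands. A set of homogeneous elements generates the same subspace under either product, so $\hh^{\sph}$ is a subalgebra of $\hh^{\tw}$.

We let $\sigma$ exchange $s$ and $s'$, and let $\tau$ fix them. Then $\sigma$ is an automorphism of $\hh$ and $\tau$ is an anti-automorphism. Since $\omega$ reverses products and exchanges the two coordinates of the degree, it is also an anti-automorphism of $\hh^{\tw}$.

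\section{Homological statements}\label{sec:homological}

\subsection{Endomorphisms of an extension}

The following lemma will control both the image and the kernel of our map.

\begin{lem}\label{lem:deg}
Let $X=X^1\oplus\dots\oplus X^r$. The product $[X^1]\cdots[X^r]$ is a nonzero multiple of $[X]$ plus a combination of classes $[W]$ with $d(W)<d(X)$. If $X$ is a minimizer, then no such $W$ occurs, and $\Ext^1(X^i,X^j)=0$ for $i\ne j$.
\end{lem}
\begin{proof}
Let $0\to A\to W\to B\to0$ be nonsplit, let $N$ be any module, and put $G=A\oplus B\oplus N$. Left exactness of $\Hom$ gives
\[
d(W\oplus N)\le d(W\oplus N,G)<d(G).
\]
The second inequality is strict because the inclusion $A\to G$ does not extend to $W$. This proves the claim about $\Ext^1$. A module occurring in the product has a filtration with quotients $X^i$. Splitting off these quotients one at a time turns it into $X$, and each step either preserves the isomorphism class or increases $d$. Finally, $X$ itself has such a filtration.
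\end{proof}

\subsection{Syzygies}

Let $L_X\to X$ be the projective cover and $\Omega X$ its kernel. Since projectives are injective, the connecting maps give isomorphisms
\begin{equation}\label{eq:extshift}
\Ext^1(X,Y)\cong\Ext^2(X,\Omega Y)\cong\Ext^1(\Omega X,\Omega Y).
\end{equation}

\begin{lem}\label{lem:syz}
For $n\ge1$ and $R$ regular of dimension $(n,n)$, the modules $P_n$, $I_{n-1}$ and $R$ have projective cover $M^n$, and
\[
\Omega P_n=P_{n-1}',\qquad \Omega I_{n-1}=I_n',\qquad \Omega R=R'.
\]
\end{lem}
\begin{proof}
Each of these is a Kronecker module $X$ generated by $X_1$, so its cover is $\Lambda\otimes X_1$. The kernel consists of $\se\sff\otimes X_1$ and the elements $\se\otimes a+\sff\otimes b$ with $ea+fb=0$. Thus $\sigma\Omega X$ is the Kronecker module
\[
\big(\{(a,b)\in X_1^2: ea+fb=0\},\ X_1\big),\qquad e(a,b)=b,\quad f(a,b)=-a.
\]
For $X=P_n$ the pairs are $(-yt,xt)$ with $t\in V_{n-2}$, and we get $P_{n-1}$. Applying $\tau$ to the sequence $0\to P'_{n-1}\to M^n\to P_n\to0$ settles $I_{n-1}$. If $X$ is regular and indecomposable, identify $X_1$ with $X_2$ so that $e=1$ or $f=1$. The pairs are then $(-ft,et)$ with $t\in X_1$, and we get $X$ again.
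\end{proof}

So $\sigma\Omega$ fixes each $R$ and each $R'$, and moves the other non-projective indecomposables one step along the two chains
\begin{equation}\label{eq:chains}
\cdots\mapsto P_1\mapsto P_0=I_0'\mapsto I_1'\mapsto\cdots,\qquad
\cdots\mapsto P_1'\mapsto P_0'=I_0\mapsto I_1\mapsto\cdots.
\end{equation}

\subsection{Extensions with a simple module}

\begin{lem}\label{lem:ext}
\begin{enumerate}
\item[(a)] $\Ext^1(P_1,P_0)=\Ext^1(P_0,P_1)=0$.
\item[(b)] If $R$ is regular of dimension $(n,n)$, then $\dim\Ext^1(R,P_0)=n$ and $\Ext^1(P_0,R)=0$.
\item[(c)] For $n\ge1$ we have $\dim\Ext^1(P_n,I_0)=\delta_{n,1}$.
\item[(d)] For $n\ge0$ we have $\Ext^1(I_0,P_n)\cong V_{n+1}$, and the middle term of $g\neq0$ is $R_g$.
\end{enumerate}
\end{lem}
\begin{proof}
For simple $N$ we have $\Ext^1(X,N)=\Hom(\Omega X,N)$ and $\Ext^1(N,X)=\Ext^1(\tau X,N)$. The top of a Kronecker module without a summand $P_0$ is its first vector space. Parts (a)--(c) can now be read off from Lemma \ref{lem:syz}, since
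\[
\Omega P_1=I_0,\qquad \Omega\tau P_1=I_2,\qquad \Omega R=R',\qquad \Omega\tau R=\omega R,\qquad \Omega P_n=P_{n-1}',
\]
and $\omega R$ is regular.

An extension in (d) is a Kronecker module obtained by adding a vector $t$ to $V_{n-1}$. It is given by the pair $(a,b)=(et,ft)\in V_n^2$, modulo the pairs $(xw,yw)$ with $w\in V_{n-1}$. The map $(a,b)\mapsto g=ya-xb$ identifies this quotient with $V_{n+1}$. The pencil of $P_n$ is injective, and evaluation of forms identifies its cokernel with $\oo(n)$. The new vector $t$ contributes the map $g:\oo(-1)\to\oo(n)$. So if $g\ne0$, the pencil of the extension is injective with cokernel isomorphic to $\oo/(g)$.
\end{proof}

\begin{cor}\label{cor:regext}
If $R\ne0$ is regular and $N$ occurs in \eqref{eq:chains}, then $\Ext^1(R,N)\oplus\Ext^1(N,R)\ne0$. The same holds with $R'$ in place of $R$.
\end{cor}
\begin{proof}
By \eqref{eq:extshift} we may move $N$ along its chain until it is simple. Both $\Ext^1(R,P_0)$ and $\Ext^1(I_0,R)=\Ext^1(\omega R,P_0)$ are nonzero by Lemma \ref{lem:ext}(b). For $R'$, apply $\sigma$.
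\end{proof}

\section{Hall algebra computations}\label{sec:hall}

All products in this section are untwisted. For $k\ge0$ and $n\geq1$, put
\[
A_k=[P_k],\qquad A_{-k}=m^{-k}[I_k'],\qquad B_k=[I_k],\qquad B_{-k}=m'^{-k}[P_k'],\qquad \rho_n=\sum_{g\in\PP(V_n)}u_{R_g}.
\]
We also put $\rho_0=1$, $\rho_n=0$ for $n<0$, and $\rho_n'=\sigma\rho_n$. For all $k,n\in\ZZ$ we have
\begin{equation}\label{eq:sym}
\tau A_k=m^kA_{-k},\qquad \omega A_k=B_k,\qquad \omega\rho_n=\rho_n,\qquad \tau\rho_n=\rho_n'.
\end{equation}
The last two follow from \eqref{eq:cyclic}, because $\omega$ transposes the pencil and preserves $d$. The next theorem lists every product that we need in order to construct the map.

\begin{thm}\label{thm:hall}
For all $k,l\in\ZZ$, with $n=k+l$, the following hold in $\hh$:
\begin{align}
A_{k+1}A_k&=q^2A_kA_{k+1},\label{H1}\\
v^{-1}\rho_1A_k-vA_k\rho_1&=(q-q^{-1})A_{k+1},\label{H2}\\
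v^{-1}A_k\rho_1'-v\rho_1'A_k&=(q-q^{-1})\,mA_{k-1},\label{H3}\\
v^{-n}B_lA_k-v^nA_kB_l&=\frac{\rho_{1+n}-m^km'^l\rho'_{1-n}}{v-v^{-1}}.\label{H4}
\end{align}
\end{thm}

We prove this in Section \ref{sec:simple}, after constructing the automorphism which moves the indices.

\subsection{The translation automorphism}

\begin{lem}\label{lem:heller}
The rule $u_X\mapsto u_{\Omega X}u_{L_X}^{-1}$ defines an algebra map $\Omega_*:\Hall\to\hh$.
\end{lem}
\begin{proof}
In this proof we allow $L_X\to X$ to be any surjection from a projective. This adds the same projective summand to $L_X$ and to $\Omega X$, so by \eqref{eq:proj} it does not affect the rule.

Let $\xi\in\Ext^1(X,Y)$ and $W=W_\xi$. By the horseshoe lemma we may take $L_W=L_X\oplus L_Y$. Then $\Omega W$ is an extension of $\Omega X$ by $\Omega Y$, whose class is, up to sign, the image of $\xi$ under \eqref{eq:extshift}. It therefore suffices to show that the exponent in \eqref{eq:riedtmann} does not change when $X,Y,W$ are replaced by their syzygies.

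Since $L_X$ is projective and $L_Y$ is injective, there are exact sequences
\begin{gather*}
0\to\Hom(X,\Omega Y)\to\Hom(L_X,\Omega Y)\to\Hom(\Omega X,\Omega Y)\to\Ext^1(X,\Omega Y)\to0,\\
0\to\Hom(X,\Omega Y)\to\Hom(X,L_Y)\to\Hom(X,Y)\to\Ext^1(X,\Omega Y)\to0.
\end{gather*}
Their outer terms agree. Comparing dimensions and using \eqref{eq:homM}, we find
\[
b(X,Y):=d(\Omega X,\Omega Y)-d(X,Y)=d(L_X,L_Y)-d(L_X,Y)-d(L_Y,X).
\]
This formula holds for any pair of modules. It is symmetric, and $\Hom(L,-)$ is exact for projective $L$. Hence $b(W,W)=b(X,X)+b(Y,Y)+2b(X,Y)$, as required.
\end{proof}

\begin{prop}\label{prop:T}
There is an algebra automorphism $T$ of $\hh$ with
\begin{gather*}
TA_k=A_{k-1},\qquad TB_l=B_{l+1},\qquad T\rho_n=\rho_n,\qquad T\rho_n'=(m'/m)^n\rho_n',\\
Tm=m',\qquad Tm'=m'^2/m.
\end{gather*}
\end{prop}
\begin{proof}
The map $\Omega_*$ inverts $m$ and $m'$, so we may extend it to $\hh$ by $s\mapsto s^{-1}$, $s'\mapsto s'^{-1}$. For $a$ of degree $(a_1,a_2)$, define
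\[
Ta=m'^{a_1}\,\sigma\Omega_*(a),
\]
where $m'^{1/2}=s'^{-2}$. This is an algebra map. It restricts to the automorphism $s\mapsto s'$, $s'\mapsto s'^2/s$ of $\zz$. By Lemma \ref{lem:syz} it permutes the $\zz$-basis $u_X$ up to units, so it is bijective.

If $X$ is one of the modules in Lemma \ref{lem:syz}, of dimension $(i,j)$, then $L_X=M^i$ and
\[
Tu_X=u_{\sigma\Omega X},\qquad Tu_{X'}=m'^jm^{-i}\,u_{\Omega X}.
\]
Taking $X=R_g$ gives the formulas for $\rho_n$ and $\rho_n'$. We have $u_N=(v-v^{-1})[N]$ for every $N$ in \eqref{eq:chains}. So for $n\geq1$ we obtain $T[P_n]=[P_{n-1}]$, $T[I_{n-1}]=[I_n]$ and
\[
T[P_n']=m'^{n+1}m^{-n}[P'_{n-1}],\qquad T[I_{n-1}']=m'^{n-1}m^{-n}[I_n'].
\]
These are the formulas for $A_k$ and $B_l$.
\end{proof}

\subsection{Products with a simple module}\label{sec:simple}

\begin{proof}[Proof of Theorem \ref{thm:hall}]
We first apply the symmetries. The automorphism $T$ takes \eqref{H1} and \eqref{H2} for $k$ to the same identities for $k-1$, and takes \eqref{H4} for $(k,l)$ to \eqref{H4} for $(k-1,l+1)$. By \eqref{eq:sym}, up to a power of $m$, the map $\tau$ takes \eqref{H2} for $-k$ to \eqref{H3} for $k$, and takes \eqref{H4} for $(k,0)$ to \eqref{H4} for $(-k,0)$. It remains to prove \eqref{H1} and \eqref{H2} for $k=0$, and \eqref{H4} for $l=0$ and $k\ge0$.

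If $X$ and $Y$ have endomorphism ring $\FF_q$, we subtract the formulas \eqref{eq:riedtmann} for the two orders so that the split terms cancel:
\begin{equation}\label{eq:comm}
(q-1)^2\Big(q^{d(X,Y)}[X][Y]-q^{d(Y,X)}[Y][X]\Big)
=\sum_{0\ne\xi\in\Ext^1(X,Y)}\alpha(W_\xi)[W_\xi]-\sum_{0\ne\eta\in\Ext^1(Y,X)}\alpha(W_\eta)[W_\eta].
\end{equation}
We use this three times, with the extensions given by Lemma \ref{lem:ext}.

First let $(X,Y)=(P_1,P_0)$. Then $d(X,Y)=0$, $d(Y,X)=2$, and there are no extensions. This gives \eqref{H1}.

Next let $(X,Y)=(R_g,P_0)$ with $\deg g=1$. Then $d(X,Y)=0$ and $d(Y,X)=1$. The module $R_g$ is a quotient of $P_1$ by a copy of $P_0$, so the $q-1$ nonzero classes $\xi$ have middle term $P_1$. There is no $\eta$. Thus $[R_g][P_0]-q[P_0][R_g]=[P_1]$. Since $\rho_1=(v-v^{-1})\sum_g[R_g]$ has $q+1$ terms, this gives \eqref{H2}.

Finally let $(X,Y)=(I_0,P_k)$. Then $d(X,Y)=0$ and $d(Y,X)=k$, and the first sum in \eqref{eq:comm} is $(q-1)v^{k+1}\rho_{k+1}$. For $k=0$ the second sum is the image of the first under $\sigma$. For $k=1$ it is $(q-1)v^2m$, because of the sequence $0\to I_0\to M\to P_1\to0$. For $k\ge2$ it is zero. In each case the right side of \eqref{eq:comm} equals
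\[
(q-1)v^{k+1}\big(\rho_{1+k}-m^k\rho'_{1-k}\big),
\]
and dividing by $(q-1)^2v^k$ gives \eqref{H4}.
\end{proof}

\section{Map from the quantum affine algebra to the Hall algebra}\label{sec:map}

Put $\kappa=ss'$ and $c^{1/2}=s/s'$, so that $m=\kappa^{-2}c^{-1}$ and $m'=\kappa^{-2}c$. Using the untwisted product, define
\[
e_k=v^{1/2}s\,c^{k/2}A_k,\qquad f_k=-v^{-1/2}s'c^{-k/2}B_k,\qquad \psi_n=\kappa\rho_{1+n},\qquad \varphi_n=\kappa^{1-2n}\rho'_{1-n}.
\]
Let $\psi(z)=\sum_{n\ge0}\psi_{n-1}z^n$ and $\varphi(z)=\sum_{n\ge0}\varphi_{1-n}z^n$. As in \eqref{eq:series}, define $h_l$ by
\[
\log\big(\kappa^{-1}\psi(z)\big)=(v-v^{-1})\sum_{n\ge1}h_nz^n,\qquad \log\big(\kappa\varphi(z)\big)=-(v-v^{-1})\sum_{n\ge1}h_{-n}z^n.
\]
These logarithms make sense without assuming that the coefficients commute. The elements $\psi_n,\varphi_n,h_n$ have degree $(n,n)$, and the twist is trivial on products of elements with such degrees.

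\begin{thm}\label{thm:map}
There is an algebra map $\theta:\uu\to\hh^{\tw}$ with
\[
S\mapsto s,\qquad K\mapsto\kappa,\qquad C^{1/2}\mapsto c^{1/2},\qquad E_k\mapsto e_k,\qquad F_k\mapsto f_k,\qquad H_l\mapsto h_l.
\]
\end{thm}
\begin{proof}
Lemma \ref{lem:twist} below gives \eqref{U1} and \eqref{U3}. Propositions \ref{prop:EE} and \ref{prop:HE} give the relations for the $e_k$ in \eqref{U2} and \eqref{U4}. The anti-automorphism $\omega$ sends $e_k$ to $-vf_k$, inverts $c^{1/2}$ and fixes each $h_l$, so it turns these into the relations for the $f_k$. Proposition \ref{prop:HH} then gives \eqref{U5}.
\end{proof}

\begin{lem}\label{lem:twist}
In $\hh^{\tw}$, the element $c^{1/2}$ is central, the relations \eqref{U1} and \eqref{U3} hold, and
\begin{equation}\label{eq:base}
[e_{k+1},e_k]_q=0,\qquad [h_{\pm1},e_k]=[2]\,c^{-1/2}e_{k\pm1}.
\end{equation}
\end{lem}
\begin{proof}
The degrees of $e_k$ and $f_l$ are $(k-\frac12,k+\frac12)$ and $(l+\frac12,l-\frac12)$. So for $a$ of degree $(n,n)$,
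\[
a*e_k=v^{-n}ae_k,\qquad a*f_l=v^{n}af_l,\qquad e_k*e_l=v^{l-k}e_ke_l,\qquad e_k*f_l=v^{k+l}e_kf_l,
\]
and the powers of $v$ are inverted when the factors are exchanged. The element $c^{1/2}$ has degree zero, so it stays central. Taking $a=s$ gives \eqref{U1}. We have
\[
h_1=\frac{\rho_1}{v-v^{-1}},\qquad h_{-1}=-\frac{\kappa^2\rho_1'}{v-v^{-1}},
\]
so \eqref{eq:base} is a restatement of \eqref{H1}--\eqref{H3}. Finally, with $n=k+l$,
\[
e_k*f_l-f_l*e_k=\kappa c^{(k-l)/2}\big(v^{-n}B_lA_k-v^nA_kB_l\big),\qquad m^km'^l=\kappa^{-2n}c^{l-k},
\]
so \eqref{U3} is a restatement of \eqref{H4}.
\end{proof}

For the rest of this section all products are twisted, and we omit the symbol $*$. Note that $\kappa e_k=qe_k\kappa$. We abbreviate
\[
D_{k,j}=(v-v^{-1})[e_k,f_j]=c^{(k-j)/2}\psi_{k+j}-c^{(j-k)/2}\varphi_{k+j}.
\]

\begin{prop}\label{prop:EE}
The elements $G_{k,l}=[e_{k+1},e_l]_q+[e_{l+1},e_k]_q$ are zero.
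\end{prop}
\begin{proof}
We have $G_{k,l}=G_{l,k}$. By \eqref{eq:base}, we also have $G_{k,k}=0$ and
\[
[h_1,G_{k,l}]=[2]\,c^{-1/2}(G_{k+1,l}+G_{k,l+1}).
\]
Taking $l=k$ gives $G_{k+1,k}=0$. Induction on $k-l$ gives the rest.
\end{proof}

\begin{prop}\label{prop:HE}
For all $l\ne0$ and all $k$ we have $[h_l,e_k]=\frac{[2l]}{l}c^{-|l|/2}e_{k+l}$.
\end{prop}
\begin{proof}
Define
\[
Y^+_{n,k}=c^{1/2}[\psi_{n+1},e_k]_q+[e_{k+1},\psi_n]_q,\qquad Y^-_{n,k}=c^{-1/2}[\varphi_{n+1},e_k]_q+[e_{k+1},\varphi_n]_q.
\]
The commutator of $[e_{k+1},e_k]_q=0$ with $f_j$ gives $[D_{k+1,j},e_k]_q+[e_{k+1},D_{k,j}]_q=0$, that is,
\begin{equation}\label{eq:YY}
c^{(k-j)/2}\,Y^+_{k+j,k}=c^{(j-k)/2}\,Y^-_{k+j,k}.
\end{equation}
Now $Y^+_{n,k}=0$ for $n\le-2$ and $Y^-_{n,k}=0$ for $n\ge1$, either trivially or because $\kappa e_k=qe_k\kappa$. Moreover, by \eqref{eq:base},
\begin{align*}
Y^+_{-1,k}&=(v-v^{-1})\,\kappa\,\big(c^{1/2}[h_1,e_k]-[2]e_{k+1}\big)=0,\\
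Y^-_{0,k}&=(v-v^{-1})\,q\kappa^{-1}\big([h_{-1},e_{k+1}]-[2]c^{-1/2}e_k\big)=0.
\end{align*}
So one side of \eqref{eq:YY} vanishes for every $k$ and $j$, and hence all $Y^\pm_{n,k}$ are zero.

Put $e(w)=\sum_ke_kw^{-k}$ and $t_\pm=c^{-1/2}zw^{\pm1}$. In generating series, we have shown that
\[
(1-qt_+)\,\psi(z)e(w)=(q-t_+)\,e(w)\psi(z),\qquad (q-t_-)\,\varphi(z)e(w)=(1-qt_-)\,e(w)\varphi(z).
\]
Thus conjugation by $\kappa^{-1}\psi(z)$ and by $\kappa\varphi(z)$ multiplies $e(w)$ by
\[
\frac{1-q^{-1}t_+}{1-qt_+}\qquad\text{and}\qquad\frac{1-qt_-}{1-q^{-1}t_-},
\]
respectively. The logarithms of these central series are $\pm(v-v^{-1})\sum_{n\ge1}\frac{[2n]}{n}t_\pm^n$. The logarithm of conjugation by $\exp(a)$ is the operator $[a,-]$, so
\[
[h_{\pm n},e(w)]=\frac{[2n]}{n}\,c^{-n/2}w^{\pm n}e(w)\qquad(n\geq1).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:HH}
The elements $h_l$ satisfy \eqref{U5}.
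\end{prop}
\begin{proof}
By Proposition \ref{prop:HE} and its image under $\omega$,
\[
[h_l,D_{k,j}]=\frac{[2l]}{l}\big(c^{-|l|/2}D_{k+l,j}-c^{|l|/2}D_{k,j+l}\big).
\]
Fix $n=k+j$. This identity has the form $c^{(k-j)/2}a=c^{(j-k)/2}b$, where $a$ collects the terms in $\psi$ and $b$ the terms in $\varphi$, and neither depends on $k$. Two consecutive values of $k$ give $(c^2-1)a=0$. Since $\hh$ is free over $\zz$, we conclude that $a=b=0$.

For $l>0$ the terms in $\psi$ on the right cancel, so $[h_l,\psi_n]=0$. For $l<0$ the terms in $\varphi$ on the right cancel, and we get
\[
[h_l,\varphi_n]=0,\qquad [h_l,\psi_n]=\gamma_l\,\psi_{n+l},\qquad\text{where }\gamma_l=\frac{[2l]}{l}(c^l-c^{-l}).
\]
Hence $h_l$ commutes with $h_k$ when $k$ and $l$ have the same sign. For $l<0$ we have $[h_l,\psi(z)]=\gamma_lz^{-l}\psi(z)$. As $\gamma_l$ is central, this implies $[h_l,\log(\kappa^{-1}\psi(z))]=\gamma_lz^{-l}$, which is \eqref{U5} for $l<0<k$. The remaining case follows by antisymmetry.
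\end{proof}

\section{The image and kernel}\label{sec:imker}

The following theorem completes the proof of Theorem \ref{thm:main}. Products of Hall algebra elements are again untwisted.

\begin{thm}\label{thm:imker}
The map $\theta$ is an isomorphism from $\uu$ onto $\hh^{\sph}$.
\end{thm}
\begin{proof}
The image is generated by $\zz$ and the homogeneous elements $A_k,B_k,\rho_n,\rho_n'$. By Proposition \ref{prop:sph} it equals $\hh^{\sph}$. Injectivity is Proposition \ref{prop:inj}.
\end{proof}

\subsection{Surjectivity: the spherical subalgebra}\label{sec:image}

\begin{lem}\label{lem:min}
If a minimizer $X$ has a summand $R$ or $R'$ with $R\ne0$ regular, then $X\cong R_g$ or $X\cong R_g'$ for some form $g$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:deg} and Corollary \ref{cor:regext}, no module in \eqref{eq:chains} is a summand of $X$. So $X=R\oplus\tilde R'\oplus L$, where $R$ and $\tilde R$ are regular (possibly zero) of dimensions $(a,a)$ and $(b,b)$, and $L$ is a sum of $p$ indecomposable projectives. The dimension of $X$ is $(n,n)$ with $n=a+b+2p$, so $d(X)\le n$ by \eqref{eq:cyclic}. On the other hand,
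\[
d(R)\ge a,\qquad d(\tilde R')\ge b,\qquad d(L)=2p^2\ge2p.
\]
There can therefore be no nonzero maps between the three summands. If $a,b>0$, there is a nonzero map $R\to I_0\to\tilde R'$. Also $d(L,R\oplus\tilde R')=p(a+b)$. Since $a+b>0$, it follows that $X=R$ or $X=\tilde R'$, and \eqref{eq:cyclic} finishes the proof.
\end{proof}

\begin{prop}\label{prop:sph}
The algebra $\Hall^{\sph}$ is generated by $m$, $m'$ and the elements $[P_n]$, $[I_n]$, $[P_n']$, $[I_n']$, $\rho_n$, $\rho_n'$ for $n\ge0$.
\end{prop}
\begin{proof}
Let $\mathcal A$ be the algebra which these elements generate. By Lemma \ref{lem:deg}, the class of a minimizer is proportional to the product of its indecomposable summands. It thus lies in $\mathcal A$ unless one of the summands is $R$ or $R'$ with $R$ regular. Suppose that some minimizer of dimension $\beta$ has such a summand. By Lemma \ref{lem:min}, $\beta=(n,n)$, and the minimizers of this kind are exactly the $R_g$ and $R_g'$ with $g\in\PP(V_n)$. Together they contribute $v^n(\rho_n+\rho_n')$ to $\Theta_\beta$. So $\Theta_\beta\in\mathcal A$ in all cases.

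Conversely, $\Hall^{\sph}$ is stable under $\sigma$ and $\tau$. It contains $[P_0]$, $[I_0]$ and $\Theta_{(1,1)}=v(\rho_1+\rho_1')$. By \eqref{H4} it contains $\rho_1-\rho_1'$, and hence $\rho_1$. By \eqref{H2} it contains every $[P_n]$. Then \eqref{H4} with $l=0$ shows that it contains $\rho_2-m$ and every $\rho_n$ with $n\ge3$. In view of the symmetries, it only remains to show that $m\in\Hall^{\sph}$.

Every module of dimension $(2,2)$ has $d\ge2$, and $M,M',R_g,R_g'$ (with $\deg g=2$) have $d=2$. By Lemma \ref{lem:min}, any other minimizer would be a sum of exactly two modules in \eqref{eq:chains}. Up to $\sigma$ and $\tau$ it would be $P_1\oplus I_0$, which has $d=3$. Hence $\Theta_{(2,2)}=q(\rho_2+\rho_2'+m+m')$, and
\[
4m=q^{-1}\Theta_{(2,2)}-2(\rho_2-m)+\omega(\rho_2-m)-\tau(\rho_2-m)\in\Hall^{\sph}.\qedhere
\]
\end{proof}

In particular $\Hall^{\sph}$ contains $[M]$ and $[M']$, so $\hh^{\sph}$ is its localization at these elements, with fourth roots adjoined.

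\subsection{Injectivity: a PBW basis}

For a finite sequence $\mathbf k=(k_1,\dots,k_r)$ we write $E_{\mathbf k}=E_{k_1}\cdots E_{k_r}$, and similarly for other families of elements. For $n\geq1$, put $\hat\Psi_n=K^{-1}\Psi_{n-1}$ and $\hat\Phi_n=K\Phi_{1-n}$. Their images under $\theta$ are $\rho_n$ and $\kappa^{2n}\rho_n'$.

\begin{lem}\label{lem:rho}
The products $\rho_\lambda$, for partitions $\lambda$, lie in the span of the regular modules and are linearly independent.
\end{lem}
\begin{proof}
In an extension of regular modules, $ye-xf$ is block triangular, so its determinant is the product of the two determinants. The relations \eqref{eq:rud} give $(ye'-xf')(ye-xf)=0$, which forces $e'=f'=0$. So the extension is regular.

Choose an irreducible form $p_n$ of each degree $n\geq1$, and let $R(\lambda)=\bigoplus_iR_{p_{\lambda_i}}$. This module occurs in $\rho_\lambda$, since the terms of each $v^n\rho_n$ are positive and cannot cancel in a product. If it occurs in $\rho_\nu$, then $\prod_ip_{\lambda_i}$ is a product of forms of degrees $\nu_1,\nu_2,\dots$, so $\lambda$ refines $\nu$. The matrix of these coefficients is therefore triangular with nonzero diagonal.
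\end{proof}

\begin{prop}\label{prop:inj}
Let $a,b$ range over $\ZZ$, let $\mathbf k,\mathbf l$ range over finite weakly increasing sequences of integers, and let $\lambda,\mu$ range over partitions. The monomials
\begin{equation}\label{eq:pbw}
S^aC^{b/2}\,E_{\mathbf k}\,\hat\Psi_\lambda\hat\Phi_\mu\,F_{\mathbf l}
\end{equation}
span $\uu$, and their images under $\theta$ are linearly independent. Hence they form a basis, and $\theta$ is injective.
\end{prop}
\begin{proof}
Relations \eqref{U1} and \eqref{U3}--\eqref{U5} let us move $S$ and $C^{1/2}$ to the left and put the other generators in the order $E$, $H_{>0}$, $H_{<0}$, $F$. The $H_n$ with $n>0$ generate the same commutative algebra as the $\hat\Psi_n$, and those with $n<0$ generate the same commutative algebra as the $\hat\Phi_n$. By \eqref{U2} we have $E_{j+1}E_j=qE_jE_{j+1}$ and
\[
E_iE_j=qE_jE_i+qE_{i-1}E_{j+1}-E_{j+1}E_{i-1}\qquad(i\ge j+2).
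\]
The last two terms have a smaller sum of squares of indices. Induction on this sum, and then on the number of inversions, puts the $E$'s in increasing order. The same argument applies to the $F$'s, so the monomials span.

The image of \eqref{eq:pbw} is $s^ac^{b/2}A_{\mathbf k}\rho_\lambda\rho_\mu'B_{\mathbf l}$, times a nonzero scalar and a unit of $\zz$ which does not depend on $a,b$. The $s^ac^{b/2}$ form a basis of $\zz$. So we must show that the elements $A_{\mathbf k}\rho_\lambda\rho'_\mu B_{\mathbf l}$ are independent over $\zz$.

By Lemma \ref{lem:class} and Theorem \ref{thm:kron}, every module has a decomposition
\[
L\oplus X^+\oplus R\oplus\tilde R'\oplus X^-,
\]
unique up to isomorphism, in which $L$ is projective, $R$ and $\tilde R$ are regular, and $X^+$ and $X^-$ are sums of modules from the first and second chains in \eqref{eq:chains}. Multiply the classes of these pieces in this order, with $X^\pm$ broken into indecomposables and sorted by their indices in $(A_k)$ and $(B_l)$. By Lemma \ref{lem:deg}, the resulting products are triangular with respect to $d$ in each dimension vector, so they form a basis of $\Hall$. It follows that the elements
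\[
A_{\mathbf k}\,[R]\,[\tilde R']\,B_{\mathbf l}
\]
form a $\zz$-basis of $\hh$. The claim now follows from Lemma \ref{lem:rho} and its image under $\sigma$.
\end{proof}

\end{document}
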